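# Adding homomorphisms: a short proof that boundedly many homomorphism counts do not suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ten Cate, Kolaitis and Kristjánsson proved that, over every signature with a non-unary relation, some class of finite structures cannot be decided by a bounded number of adaptive left homomorphism-count queries. We prove their theorem, with its exact query bounds and for all these signatures at once, from one observation: homomorphisms into the digraphs $x\to x+a$ can be added pointwise. We also give short proofs of the other separations in their hierarchy. The same observation improves their $\log\log n$ lower bound on the number of queries to $\log n/\log\log n$ for digraphs, and to a linear bound for one ternary or two binary relations.

## 1. The theorem and its known proof

Structures are finite and nonempty, and classes are closed under isomorphism. A *query* to an input structure $A$ is any structure $F$ of the same signature. Its *answer* is $\hom(F,A)$, the number of homomorphisms from $F$ to $A$.

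A *$k$-query algorithm* asks at most $k$ queries and accepts or rejects according to the answers. It is *non-adaptive* if the queries are fixed in advance, and *adaptive* if each query may depend on the earlier answers. No computability is assumed. These are the left query algorithms over $\mathbb N$ of [1]. An algorithm *separates* two families if it accepts every member of one and rejects every member of the other.

Throughout, fix a finite relational signature $\tau$ containing a symbol $R$ of arity at least two. An *arc* $x\to y$ of a $\tau$-structure is a tuple $(x,y,\dots,y)$ in $R$. We regard a digraph as the $\tau$-structure whose only tuples are its arcs. Homomorphisms between digraphs then have their usual meaning, while queries range over all $\tau$-structures.

Write $C_\ell$ for the directed cycle on $\ell$ vertices, where $C_1$ is a loop, and $tC_\ell$ for the disjoint union of $t$ copies.

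**Theorem 1** (ten Cate, Kolaitis and Kristjánsson [1]). *For $n\ge1$, let $\mathcal D_n$ and $\mathcal D'_n$ consist of the digraphs $2^{n-m}C_{2^m}$, $0\le m\le n$, with $m$ even and $m$ odd, respectively.*

*(a) Some non-adaptive $k$-query algorithm separates $\mathcal D_n$ from $\mathcal D'_n$ if and only if $k\ge n$.*

*(b) Some adaptive $k$-query algorithm separates them if and only if $k\ge\log_2(n+1)$.*

*(c) For no $k$ does an adaptive $k$-query algorithm decide whether the shortest directed cycle of a $\tau$-structure has length in $\{2^0,2^2,2^4,\dots\}$. The same holds for deciding whether the number of connected components lies in this set.*

For digraphs, these are Theorem 4.3, Corollary 4.4, and Theorem 4.5 with the remark following it, in the arXiv version of [1]. Since $\tau$ is arbitrary, part (c) also contains Theorem 4.6 there. See also the thesis [2]. By contrast, Chen, Flum, Liu and Xun [3] showed that three adaptive queries decide every class of simple graphs.

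**The known proof.** The only proof I know of is that of [1], which has five steps.

1. It quotes a characterization of the digraphs that map to $C_\ell$, in terms of net lengths of closed oriented walks [5, Corollary 1.17].
2. It defines $\gamma(F)$ as the gcd of the net lengths of the oriented cycles of $F$. An induction on closed walks shows that $F$ maps to $C_\ell$ exactly when $\ell\mid\gamma(F)$.
3. It derives a formula for $\hom(F,tC_\ell)$ from identities for direct products.
4. It obtains (a) from the 2-adic valuation of $\gamma(F)$, and (b) by simulating adaptive algorithms non-adaptively.
5. For higher arities, it introduces higher-arity cycles and proves three further lemmas.

**What is new.** The proof below never evaluates a homomorphism count and never analyses the shape of an arbitrary query. It compares the answers on different inputs by a single bijection. This removes steps 1, 2, 3 and 5, and leaves only an observation about binary search. It quotes no earlier result.

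**Credit.** The hard inputs and the matching algorithms are those of [1]. The bijection is the familiar translation between solution sets of linear systems. It has been used to count homomorphisms into Cai–Fürer–Immerman graphs by Roberson [7] and by Lichter, Pago and Seppelt [8, Section 3]. It is also related to the identity $C_\ell\times C_\ell\cong\ell C_\ell$ used in step 3. The contribution here is to put all the hard inputs on one cyclic group, where translation compares them directly.

## 2. Proof of Theorem 1

For $a\in\mathbb Z/N$, let $Z_N(a)$ be the digraph on $\mathbb Z/N$ with arcs $x\to x+a$. If $a$ is a positive divisor of $N$, then $Z_N(a)\cong aC_{N/a}$.

**Lemma 2.** *Fix $N$ and a query $F$, and put $h(a)=\hom(F,Z_N(a))$. If $h(a)\ne0$, then $a$ is a period of $h$: that is, $h(b+a)=h(b)$ for all $b$.*

*Proof.* Fix a homomorphism $g\colon F\to Z_N(a)$. The coordinatewise sum of an arc of $Z_N(b)$ and an arc of $Z_N(a)$ is an arc of $Z_N(b+a)$. So $f\mapsto f+g$ sends homomorphisms $F\to Z_N(b)$ to homomorphisms $F\to Z_N(b+a)$. In the same way $f\mapsto f-g$ sends them back, and the two maps are mutually inverse. ∎

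*Proof of Theorem 1.* Put $A_m=Z_{2^n}(2^{n-m})\cong2^{n-m}C_{2^m}$ for $0\le m\le n$. Separating $\mathcal D_n$ from $\mathcal D'_n$ means finding the parity of $m$ on input $A_m$.

By Lemma 2 with $b=a$, a nonzero answer on $A_m$ is repeated on $A_{m-1}$. Hence the answers to any query on $A_0,\dots,A_n$ read
$$c,\ \dots,\ c,\ 0,\ \dots,\ 0$$
for some $c>0$, where either block may be empty. So every query amounts to a comparison "is $m\le j$?". Conversely, all these comparisons are available, since $C_{2^j}$ maps to $A_m$ exactly when $m\le j$.

(a) Each of the $n$ pairs $\{m-1,m\}$ must be split by some comparison, and a comparison splits at most one pair. The $n$ comparisons with $j=0,\dots,n-1$ determine $m$.

(b) An algorithm making at most $k$ comparisons has at most $2^k$ runs. The values of $m$ that produce a given run form an interval. If the run determines the parity of $m$, this interval is a single point. Hence $2^k\ge n+1$. Conversely, if $2^k\ge n+1$, binary search finds $m$ with at most $k$ comparisons.

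(c) The shortest directed cycle of $A_m$ has length $2^m$, and $A_m$ has $2^{n-m}$ components. So a $k$-query algorithm for either problem separates $\mathcal D_n$ from $\mathcal D'_n$ for every $n$. Taking $n=2^k$ contradicts (b). ∎

This completes the proof of the main theorem. The remaining sections give further results.

## 3. The rest of the hierarchy

Let $\mathfrak N_k$ and $\mathfrak A_k$ be the collections of classes of $\tau$-structures decided by non-adaptive and adaptive $k$-query algorithms, respectively. Two more separations are proved in [1].

The first uses cycles indexed by primes, an idea from [1]. The proof there runs an adversary against $2k$ inputs. Here it is enough to inspect one run.

**Proposition 3.** *Let $N$ be a product of $k\ge1$ distinct primes. An adaptive algorithm that separates $C_N$ from the $k$ digraphs $pC_{N/p}$, for primes $p\mid N$, asks at least $k$ queries on $C_N$.*

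*Proof.* These inputs are $Z_N(1)$ and the digraphs $Z_N(p)$. Consider a query whose function $h$ is not constant. Then $1$ is not a period of $h$. Nor can two distinct primes both be periods, since they generate $\mathbb Z/N$. By Lemma 2, $h(1)=0$, and $h(p)\neq0$ for at most one $p$.

Thus every query distinguishes $C_N$ from at most one of the other $k$ inputs. If fewer than $k$ queries are asked on $C_N$, some $pC_{N/p}$ gives the same answers to all of them, and so produces the same run. ∎

**Theorem 4** ([1, Theorem 4.7]). *For every $k\ge1$, $\mathfrak N_k\not\subseteq\mathfrak A_{k-1}$.*

*Proof.* With $N$ as above, the class
$$\{A:\hom(C_{N/p},A)=0\text{ for every prime }p\mid N\}$$
is in $\mathfrak N_k$. It contains $C_N$ and none of the digraphs $pC_{N/p}$. Apply Proposition 3. ∎

In [1], the second separation is deduced from a theorem of ten Cate, Dalmau, Kolaitis and Wu [4] relating query algorithms to first-order logic, together with an Ehrenfeucht–Fraïssé argument. Both can be replaced by a direct count on a pair of digraphs familiar from locality arguments in finite model theory.

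**Theorem 5** ([1, Theorem 4.8]). *The class of structures containing a directed cycle is in $\mathfrak A_2$ but in no $\mathfrak N_k$.*

*Proof.* Let $P_j$ be the directed path on $j$ vertices. The two-query algorithm is that of [1]. First query the one-element structure with no tuples, which returns the size $n$ of the input. Then query $P_{n+1}$. The answer is nonzero exactly when the input has a directed cycle.

Now take any finite set of queries, and let $N$ exceed all their sizes. We show that each query $F$ in the set has the same answer on $P_{2N}$, which has no directed cycle, and on $C_N\sqcup P_N$, which has one.

Counts multiply over the components of $F$, so assume that $F$ is connected. The image of a homomorphism from $F$ is then a connected set of $j<N$ vertices. In both digraphs every such set induces a copy of $P_j$, and the numbers of such sets agree:
$$2N-j+1=N+(N-j+1).$$
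So both answers equal $\sum_{j=1}^{N-1}(2N-j+1)s_j$, where $s_j$ is the number of homomorphisms $F\to P_j$ that are surjective on vertices. ∎

Trivially, both hierarchies increase with $k$, $\mathfrak N_k\subseteq\mathfrak A_k$, and $\mathfrak N_1=\mathfrak A_1$. Theorems 1, 4 and 5 therefore give every non-inclusion in [1, Figure 1], over each signature with a non-unary relation.

The remaining assertion of that figure is that every class is decided by an adaptive algorithm that always halts but has no uniform bound on its number of queries. As noted in [1], this follows from Lovász's theorem [6]: two $n$-element structures are isomorphic if they give the same answers to all queries with at most $n$ elements.

## 4. Stronger lower bounds

Section 6 of [1] asks how fast $f$ must grow if every class is to be decidable with $f(n)$ adaptive queries on inputs with $n$ elements. The lower bound given there is that $f$ is not $o(\log\log n)$.

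**Theorem 6.**

*(a) Deciding connectivity requires at least $(1-o(1))\ln n/\ln\ln n$ adaptive queries, along an infinite sequence of input sizes $n$.*

*(b) Suppose that $\tau$ has a symbol of arity at least three, or two binary symbols. Then there is a class such that, for every odd prime $p$, any adaptive algorithm deciding it asks at least $(p-1)/2$ queries on some input of size $p$.*

*Proof.* (a) Let $n$ be the product of the first $k$ primes. The cycle $C_n$ is connected and the digraphs $pC_{n/p}$ are not, so Proposition 3 forces $k$ queries. The prime number theorem gives $\ln n\sim k\ln k$, and hence $k\sim\ln n/\ln\ln n$.

(b) For $a,b\in\mathbb Z/p$, define a structure $Z_p(a,b)$ on $\mathbb Z/p$ as follows. If $\tau$ has a symbol of arity at least three, interpret one such symbol by the tuples $(x,x+a,x+b,\dots,x+b)$. Otherwise interpret two binary symbols by the pairs $(x,x+a)$ and the pairs $(x,x+b)$, respectively. Leave all other relations empty.

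For a query $F$, put $h(a,b)=\hom(F,Z_p(a,b))$. Adding or subtracting tuples adds or subtracts their parameters $(a,b)$. So the proof of Lemma 2 applies unchanged: if $h(a,b)\ne0$, then $(a,b)$ is a period of $h$.

Let $B_t=Z_p(1,t)$ for $0\le t<p$. The relations of $B_t$ define two permutations, $x\mapsto x+1$ and $x\mapsto x+t$. The first has order $p$ and the second is its $t$-th power, so the $B_t$ are pairwise non-isomorphic. Take the class of structures isomorphic to some $B_t$ with $t$ even, as $p$ ranges over the odd primes.

Fix $p$. Any two of the vectors $(1,t)$ generate $(\mathbb Z/p)^2$. So a query whose answer is nonzero on two of the $B_t$ has the same answer on all of them. Consequently every query has an answer shared by at least $p-1$ of the $B_t$.

Always give the algorithm that answer. Each query then rules out at most one value of $t$. The algorithm cannot stop while values of both parities remain, and each parity has at least $(p-1)/2$ values. Thus it asks at least $(p-1)/2$ queries on any $B_t$ that survives the first $(p-1)/2$ answers, and such a $B_t$ exists. ∎

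These bounds narrow the gap in [1] but do not close it. The separate results of [1] on right queries and on unbounded Boolean queries are not treated here.
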